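# Growth of GaMnAs with a time-dependent V/III flux ratio: the optimal schedule

Claude

*Autonomous unpublished manuscript*

## Abstract

We studied theoretically how far the compensation of GaMnAs can be reduced when the growth rate and the V/III flux ratio vary in time. The model has frozen As antisites and mobile Mn interstitials. At any constant flux ratio, the two densities lie on a fixed balance curve. Short growth steps separated by pauses under As were shown to lower the interstitial density by nearly the duty factor δ, with no additional antisites and however thick the film. An exact identity shows that, at stoichiometry or for any log-convex balance curve, no periodic schedule of the same throughput does better than δ. This determines the highest mean-field Curie temperature of thick as-grown films. For representative Ga₀.₉₆Mn₀.₀₄As parameters and δ = 0.1, it is at least 1.56 times the value for steady stoichiometric growth. These are results for a model, and no measurement is reported.

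---

The ferromagnetic semiconductor (Ga,Mn)As owes its magnetic order to the holes supplied by substitutional Mn.¹ Low-temperature molecular beam epitaxy also introduces two double donors, As antisites and Mn interstitials, which lower the Curie temperature $T_C$.² Avrutin *et al.*³ found that $T_C$ of Ga₀.₉₆Mn₀.₀₄As rises as the V/III flux ratio is reduced toward the clustering threshold, and reached 95 K. Later work established the present recipe of steady growth at stoichiometry followed by annealing.⁴˒⁵ It gives about 185 K in thin films⁵ and 200 K in patterned wires.⁶ The recipe has two limitations. First, Sadowski and Domagala⁷ found that lowering the antisite density through the flux ratio raises the interstitial density. Second, the annealing time grows as the square of the thickness,⁸ and a cap layer suppresses annealing.⁹

Several ingredients of a remedy are known. Adell *et al.*¹⁰ showed that arsenic on the surface captures out-diffusing Mn. Sadowski¹¹ pointed out that growth, As capping and annealing can be repeated to form a superlattice, which is the closest precursor of the schedule considered here. Shuttered growth has been used in migration-enhanced epitaxy of GaMnAs,¹² and the competition between burial and solid-state diffusion is familiar from mineral growth.¹³ To our knowledge, the gain available from a time-dependent schedule has not been determined.

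In this paper, we derive a lower bound on the interstitial density that holds for all periodic schedules, and we show that a two-step schedule approaches it.

The film has thickness $h(t)$ and grows at a rate $u=\dot h$, with $0\le u\le V$. The rate and the flux ratio $r$ are piecewise smooth functions of time with a common period $\tau$. Angular brackets denote time averages, and we put

$$v=\langle u\rangle,\qquad L=v\tau,\qquad \delta=v/V,\qquad [f]=\langle uf\rangle/v .$$

Thus $L$ is the thickness grown per period, $\delta$ is the relative throughput, and $[f]$ is an average over the grown material. The substrate temperature and the substitutional Mn fraction $x_{\rm sub}$ are fixed, the latter by adjusting the Mn flux. We make three assumptions.

(i) Antisites are buried at a density $Y(r)$ and do not move afterwards.² Their mean density is therefore $y=[Y]$. The function $Y$ is continuous and increasing.

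(ii) Interstitials diffuse with a coefficient $D$ and do not enter the substrate.⁸

(iii) The surface holds the adjacent interstitial density at a value $Z$ set by the current conditions. During growth, $Z=Z(r)>0$. During a pause under As, $Z=0$, and the captured Mn is incorporated in subsequent growth.

With $s$ the depth below the moving surface and a prime denoting $\partial/\partial s$, the interstitial density $c(s,t)$ obeys

$$\dot c+uc'=Dc'',\qquad c(0,t)=Z(t),\qquad c'(h,t)=0. \tag{1}$$

Its mean value in a thick film is $z=\lim_{t\to\infty}h^{-1}\int_0^h c\,ds$. Steady growth gives $c\equiv Z(r)$. Hence $Y(r)$ and $Z(r)$ are the densities found in conventional samples, and eliminating $r$ gives the balance curve $Z=Z_0(Y)$. For the Curie temperature we use the mean-field expression,¹˒² in which each interstitial also cancels one Mn moment:

$$T_C=C\,(x_{\rm sub}-z)\,(x_{\rm sub}-2z-2y)^{1/3}. \tag{2}$$

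Our first result is that **every periodic schedule satisfies**

$$z\ \ge\ \delta\,\exp[\ln Z]. \tag{3}$$

To prove it, we first find the weight with which each instant contributes to $z$. Let $\psi(s,t)$ be the probability that an interstitial at depth $s$ in an infinitely thick film ever reaches the surface. It is periodic in time and satisfies

$$\dot\psi+u\psi'+D\psi''=0,\qquad \psi(0,t)=1,\qquad \psi(\infty,t)=0. \tag{4}$$

Define $\eta(t)$ by $\dot\eta=v-u$ and $\min\eta=0$, so that $0\le\eta\le L$. The function $\psi_0=e^{-v(s+\eta)/D}$ solves the differential equation in (4), and the comparison principle gives $\psi_0\le\psi\le e^{vL/D}\psi_0$. Since $\psi$ does not increase with depth, the strong maximum principle and the boundary-point lemma¹⁴ give $\psi'<0$ for all $s\ge0$. Therefore

$$q=-D\psi'/\psi,\qquad j(t)=q(0,t)$$

are continuous and positive.

In the variable $\sigma=s+\eta$, Eq. (4) has constant coefficients. For $\sigma>L$, its harmonic of frequency $\omega$ decays as $e^{-\lambda\sigma}$ with $2D\lambda=v+\sqrt{v^2-4i\omega D}$. Thus $\mathrm{Re}\,\lambda>v/D$ unless $\omega=0$. The zero harmonic is present because $\psi\ge\psi_0$. It follows that $q\to v$ and $q'\to0$ exponentially at large depth.

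Integrating Eq. (4) over depth gives $\frac{d}{dt}\int_0^\infty\psi\,ds=u-j$, so that $\langle j\rangle=v$. Equations (1) and (4), after integration by parts, give

$$\frac{d}{dt}\int_0^h c\,(1-\psi)\,ds=jZ+D\,c(h,t)\,\psi'(h,t).$$

The last term decays exponentially with time, and $\int c\psi\,ds$ is bounded. Consequently,

$$z=\langle jZ\rangle/v,\qquad y=\langle uY\rangle/v. \tag{5}$$

The two defects thus sample the growth history with different weights. At a constant growth rate, $\psi=\psi_0$ and $j=u$, so the weights coincide. Neither slow growth nor modulation of the As flux alone can separate them.

The key step is to limit how different $j$ and $u$ can be. In terms of the Cole–Hopf variable $q$, Eq. (4) reads

$$D\,\frac{\partial\ln\psi}{\partial t}=F,\qquad F=Dq'+uq-q^2 .$$

Hence $\dot q=-F'$, with $F(0,t)=0$ and $F(\infty,t)=v(u-v)$. Integration by parts yields

$$\begin{aligned}\frac{d}{dt}\int_0^\infty\ln\frac qv\,ds&=-\frac Fq\bigg|_0^\infty-\int_0^\infty\frac{Fq'}{q^2}\,ds\\&=(v-u)+(v-j)+u\ln\frac jv-D\int_0^\infty\Big(\frac{q'}q\Big)^2ds .\end{aligned}$$

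The left side averages to zero over a period, as do $v-u$ and $v-j$. We obtain the exact identity

$$\Big\langle u\ln\frac jv\Big\rangle=D\Big\langle\int_0^\infty\Big(\frac{q'}q\Big)^2ds\Big\rangle\ \ge\ 0, \tag{6}$$

so that $[\ln j]\ge\ln v$. Now drop the pauses from the first average in Eq. (5), and apply in turn Jensen's inequality, Eq. (6) and $u\le V$:

$$z\ \ge\ [\,jZ/u\,]\ \ge\ \exp[\ln(jZ/u)]\ \ge\ \exp[\ln(vZ/u)]\ \ge\ \delta\exp[\ln Z].$$

This proves Eq. (3). The proof holds for any bounded history $Z(t)\ge0$, so it also covers a dependence of $Z$ on the growth rate.

If $\ln Z_0$ is a convex function of $Y$, a second use of Jensen's inequality gives

$$z\ \ge\ \delta\,Z_0(y). \tag{7}$$

The condition holds for every decreasing power law or exponential. The three pairs $(Y,Z)$ estimated in Ref. 7, namely (0.20%, 0.80%), (0.23%, 0.68%) and (0.35%, 0.61%), also satisfy it. When $y$ has its smallest possible value, all the material must be grown at the threshold ratio, and Eq. (7) holds for any balance curve.

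Our second result is that **a two-step schedule approaches this bound**. In each period, a layer of thickness $L$ is grown at the full rate $V$ and a fixed ratio $r$, taking a time $t_g=L/V$. The Ga and Mn shutters are then closed for the remaining time $(1-\delta)\tau$, with the As flux on. Nothing is buried during the pause, so $y=Y(r)$.

Internal electric fields and slow surface capture both affect the out-diffusion of Mn.¹⁵ We therefore prove this result under weaker assumptions than (ii) and (iii):

- The diffusion coefficient may depend on $c$, with $D_1\le D(c)\le D_2$.
- During a pause, the surface removes interstitials only at a finite rate $kc(0,t)$.
- During growth, we require only $c(0,t)\le Z$.

After any whole number of periods, a film of thickness $d$ has a mean interstitial density

$$z_d\ \le\ Z\left(\frac{D_2}{D_1}\,\kappa\,\delta+\frac{D_1}{vd}\right), \tag{8}$$

where

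$$\kappa=1+\frac43\sqrt{\frac P\pi}+\frac P2+\frac{VD_2}{kD_1}\left(1+\frac2{\sqrt{\pi P}}\right),\qquad P=\frac{VL}{D_1}. \tag{9}$$

To show this, put $\Phi(c)=\int_0^cD(a)\,da$, so that $\dot c+uc'=\Phi''$. The maximum principle gives $0\le c\le Z$. Let $w(s,t)$ be any non-decreasing concave function of depth that satisfies $\dot w+uw'+D_1w''=0$. Integration by parts gives

$$\frac d{dt}\int_0^h cw\,ds=\big\{(uc-\Phi')w+\Phi w'\big\}_{s=0}-\big\{\Phi w'\big\}_{s=h}+\int_0^h(\Phi-D_1c)\,w''\,ds. \tag{10}$$

The last two terms are not positive.

During a pause, we choose

$$w=\bar w\equiv1-e^{-v(s+\eta+b)/D_1},\qquad b=D_2/k .$$

The inequality $1-e^{-a}\ge ae^{-a}$ gives $\bar w\ge b\bar w'$. The surface term in Eq. (10) is then at most $c\,(D_2\bar w'-k\bar w)\le0$, so $\int cw\,ds$ does not increase.

During a growth step, we solve the equation for $w$ backward in time, with $w=\bar w$ at the end of the step and $w(0,t)=0$. The comparison principle gives $0\le w\le\bar w$. The function $w''$ obeys the same equation, with non-positive terminal data and boundary value $-Vw'(0,t)/D_1\le0$. Hence $w$ is concave, and being non-negative it is also non-decreasing. (The mismatch at the corner is handled by using the concave data $\min(\bar w,ns)$ and letting $n\to\infty$.) Switching from $\bar w$ to $w$ at the start of the step cannot increase $\int cw\,ds$. By Eq. (10), the increase per period is at most $Z(D_2/D_1)I$, where

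$$I=D_1\int_{\rm step}w'(0,t)\,dt .$$

In reversed time $\theta$, $w$ is the density of particles that diffuse and drift at speed $V$ toward an absorbing wall, and $I$ is the amount absorbed. Let $B$ be a standard Brownian motion, and let

$$M_\theta=\max_{0\le a\le\theta}\big(Va+\sqrt{2D_1}\,B_a\big).$$

A particle starting at depth $s$ is absorbed if $M_{t_g}\ge s$. At the end of the growth step $\eta=0$, so the starting density is at most $v(s+b)/D_1$. With $\mathbb E$ denoting expectation,

$$I\le\frac v{D_1}\Big(\tfrac12\,\mathbb E M_{t_g}^2+b\,\mathbb E M_{t_g}\Big). \tag{11}$$

The reflection principle gives $\mathbb EM_\theta\le V\theta+2\sqrt{D_1\theta/\pi}$. Moreover, $M_\theta$ is distributed as a reflected Brownian motion with drift $V$ started at zero.¹⁶ Itô's formula then gives

$$\tfrac12\,\mathbb EM_{t_g}^2=D_1t_g+V\int_0^{t_g}\mathbb EM_\theta\,d\theta\ \le\ D_1t_g\Big(1+\frac43\sqrt{\frac P\pi}+\frac P2\Big).$$

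Since $vt_g=\delta L$, Eq. (11) becomes $I\le\kappa\delta L$. Summing over $d/L$ periods and adding $\int c\,(1-\bar w)\,ds\le ZD_1/v$ proves Eq. (8).

We now return to assumptions (i)–(iii), for which $D_1=D_2=D$ and $k=\infty$. For a thick film grown by the two-step schedule, Eqs. (3) and (8) give

$$\delta\ \le\ \frac zZ\ \le\ \delta\Big(1+\frac43\sqrt{\frac P\pi}+\frac P2\Big). \tag{12}$$

The bounds meet as $P\to0$. Thus, for a log-convex balance curve, the lower boundary of the attainable defect densities is exactly $z=\delta Z_0(y)$. Since Eq. (2) decreases with $z$, the supremum of the Curie temperature over all periodic schedules of throughput $\delta$ is

$$T_C^{*}(\delta)=C\,\max_r\ \big(x_{\rm sub}-\delta Z(r)\big)\big(x_{\rm sub}-2\delta Z(r)-2Y(r)\big)^{1/3}. \tag{13}$$

The maximum runs over the ratios that permit single-crystal growth. Optimizing a constant flux ratio, as in Refs. 3–5, corresponds to $\delta=1$. Every $\delta<1$ gives a strictly higher value.

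The schedule also improves on post-growth annealing of thick films. In the thick-film limit, reducing the interstitial density to $\varepsilon Z$ at the threshold ratio requires a total time of at least $d/(\varepsilon V)$, and the time $\kappa d/(\varepsilon V)$ suffices. By contrast, annealing for a time $t$ removes at most $2Z\sqrt{Dt/\pi}$ per unit area, even with a perfect surface sink. It therefore needs $t\ge\pi(1-\varepsilon)^2d^2/(4D)$. The quadratic dependence on thickness is replaced by a linear one, and the interstitials are removed before any cap is deposited.

As an illustration, we take the growth rate of 240 nm/h and the thickness of 200 nm used in Ref. 3, with one monolayer per step ($L=0.283$ nm). We take $D=0.05$ nm²/s, which is only an order-of-magnitude value for 240°C suggested by the annealing times and activation energy in Ref. 8. Then $P=0.38$ and $\kappa=1.65$. For $\delta=0.1$, growth steps of 4.2 s alternate with pauses of 38 s, and the film takes 8.3 h. By Eq. (8), it retains at most 21% of the interstitials of steady growth. Steady growth followed by annealing at the same temperature, for the same total time, leaves at least 79%.

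For a total Mn content $x=4\%$, steady growth gives $Z\approx0.2x$,²˒⁷ that is, $Z=x_{\rm sub}/4$. With antisites negligible, Eq. (2) then gives 0.595 of the defect-free $T_C$. By Eq. (12), a thick film grown with the above schedule has at least 0.93 of that value, a gain by a factor of at least 1.56. This factor refers to the interior of the film. It should not be applied to the 95 K of Ref. 3, which was attributed to the less compensated top layer.

A further gain appears if the total Mn content is fixed instead of $x_{\rm sub}$. Annealing discards the interstitial Mn, so even a perfect anneal leaves $T_C=C(0.8x)^{4/3}=0.743\,Cx^{4/3}$. The two-step schedule reuses this Mn, so that $x_{\rm sub}=x-z$. Here we need two additional assumptions. Growth must remain two-dimensional and free of antisites at the larger $x_{\rm sub}$, and the surface must not be overcompensated, *i.e.*, $Z\le x_{\rm sub}/2$. Equations (12) and (2) then give

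$$z\le\frac{\kappa\delta}{2+\kappa\delta}\,x,\qquad T_C=C\,(x-2z)(x-3z)^{1/3}.$$

For $\kappa=1.65$, this exceeds the perfectly annealed value by at least 4% at $\delta=0.1$ and by at least 18% at $\delta=0.05$. The excess tends to 35% as $\delta\to0$.

These results do not establish a new experimental record, and their application to real films depends on the assumptions. In particular, capture of Mn has been demonstrated under a solid As cap,¹⁰ whereas we assume that it also occurs under an As flux. We also assume that As stored during a pause is not buried in the next step, and that the longer run causes no precipitation. The lower bound (3) requires fast surface exchange, while the guarantee (8) does not.

The model can be tested by x-ray diffraction, because the lattice parameter $a$ is approximately linear in the defect densities.¹⁷ For samples with equal $x_{\rm sub}$ and $y$, the ratio

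$$\frac{a_{\rm two\text{-}step}-a_{\rm annealed}}{a_{\rm steady}-a_{\rm annealed}}=\frac zZ$$

should obey Eq. (12) in the interior of a thick film, whatever the expansion coefficients are. Here $a_{\rm annealed}$ refers to a thin, fully annealed reference layer.

In summary, we have determined the best use of the V/III flux ratio in a diffusion model of GaMnAs growth. Alternating short growth steps with pauses under As lowers the interstitial density in proportion to the duty factor and adds no antisites. At the threshold ratio, or for any log-convex balance curve, no periodic schedule of equal throughput improves on the short-step limit. The resulting mean-field Curie temperature exceeds that obtained with every constant flux ratio.

---

1. T. Dietl *et al.*, Science **287**, 1019 (2000).
2. T. Jungwirth *et al.*, Phys. Rev. B **72**, 165204 (2005).
3. V. Avrutin *et al.*, arXiv:cond-mat/0312323.
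4. R. C. Myers *et al.*, arXiv:cond-mat/0606488; S. Mack *et al.*, arXiv:0803.3245.
5. M. Wang *et al.*, arXiv:0808.1464; T. Jungwirth *et al.*, arXiv:1007.4708.
6. L. Chen *et al.*, Nano Lett. **11**, 2584 (2011).
7. J. Sadowski and J. Z. Domagala, arXiv:cond-mat/0309033.
8. K. W. Edmonds *et al.*, Phys. Rev. Lett. **92**, 037201 (2004).
9. M. B. Stone *et al.*, arXiv:cond-mat/0307255.
10. M. Adell *et al.*, arXiv:cond-mat/0406584.
11. J. Sadowski, arXiv:0808.2887.
12. J. Sadowski *et al.*, Appl. Phys. Lett. **78**, 3271 (2001).
13. E. B. Watson and Y. Liang, Am. Mineral. **80**, 1179 (1995).
14. G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996).
15. L. Horák *et al.*, arXiv:1105.0849; K. Olejník *et al.*, arXiv:0802.2080.
16. J. M. Harrison, *Brownian Motion and Stochastic Flow Systems* (Wiley, 1985).
17. J. Mašek, J. Kudrnovský, and F. Máca, Phys. Rev. B **67**, 153203 (2003).
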